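# The decidability boundary for Epistemic Strategy Logic with perfect recall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maubert and Murano proved that model checking Epistemic Strategy Logic (ESL) is decidable when observations become finer along the formula and no knowledge operator refers to a strategy quantified outside it. We replace both restrictions by one weaker condition, *finite width*: certain common-knowledge classes contain boundedly many information sets. The condition covers hierarchical instances, public actions, hierarchies that hold only after a delay, and knowledge of strategies under such hierarchies. It is also exact. Fix a game in which formulas can read positions and one agent's choices, and fix which operators may depend on which strategies. The resulting fragment is decidable if and only if the corresponding classes are bounded. Otherwise, one quantifier alternation gives undecidability.

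## 1. Previous results and contribution

With imperfect information and synchronous perfect recall, model checking Strategy Logic is undecidable. For logics with arbitrary quantifier alternation, the strongest decidability results I know fall into two incomparable families.

* **Hierarchy.** Berthon, Maubert, Murano, Rubin and Vardi [2] prove decidability when inner strategy quantifiers observe positions at least as finely as outer ones. Maubert and Murano [1] add knowledge operators with changing observations. They require every epistemic subformula to be *free*, meaning that it does not refer to strategies quantified outside it.
* **Public actions.** Belardinelli, Lomuscio, Murano and Rubin prove decidability when all actions are public [3]. They also treat boundedly many private actions [4].

Freeness cannot simply be dropped. When agents know the strategies in use, synthesis from epistemic specifications is decidable for one agent [5] and for broadcast systems, but undecidable for hierarchical systems [6]. Finer semantics for knowledge of strategies are studied in [7] and, without strategy quantifiers, in [8].

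More is known for distributed synthesis, which has only existential strategy quantifiers. Decidability extends to changing and intermittent hierarchies [10]. There are exact characterisations for architectures [9] and for two-process message adversaries [11]. I know of no such characterisation for Strategy Logic over an arbitrary fixed game.

This paper proves three things.

1. ESL model checking is decidable on all instances of finite width (Theorem 1). Every instance covered by [1] has width 1. A new subclass, recognisable in polynomial time, requires hierarchy only on infinite plays and allows non-free knowledge (Corollary 2).
2. The condition gives a decidability dichotomy for every dependency pattern over every readable game (Theorem 3).
3. The boundary is itself undecidable, so no decidable criterion can replace ours (Theorem 4).

The proofs borrow several ideas. Coding strategies as prescriptions based on common information comes from decentralised control [12]. Lemma 6(a) is an instance of a theorem of Berwanger and Doyen [13]. Lemma 7 adapts the narrowing of tree automata [14, 2]. Quantifying over histories written along one path is in the spirit of [15]. The lower bound extends the classical undecidability of trees with an equal-level predicate [16].

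## 2. Definitions and results

### 2.1 The logic

A *game* $G$ consists of:

* finite sets $Ag$, $Act$, $V$, $Obs$ of agents, actions, positions and observations;
* an initial position $v_0$, a transition function $\delta:V\times Act^{Ag}\to V$, and a labelling of positions by propositions;
* an equivalence $\sim_o$ on $V$ for each $o\in Obs$, and an initial observation $o_a$ for each agent $a$.

Plays and histories are the infinite and finite paths from $v_0$. For a history $h=h_0\dots h_n$, write $|h|=n$ and $h_{\le i}=h_0\dots h_i$. Put $h\approx_o h'$ if $|h|=|h'|$ and $h_i\sim_o h'_i$ for all $i$. An *$o$-strategy* is a map from histories to actions that is constant on $\approx_o$-classes.

History formulas $\varphi$ and path formulas $\psi$ are given by

$$\varphi::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\exists^o x\,\varphi\mid(a,x)\varphi\mid(a,?)\varphi\mid K_a\varphi\mid \mathbf A\psi\mid \mathrm{fol}_B,$$

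$$\psi::=\varphi\mid\neg\psi\mid\psi\vee\psi\mid\mathbf X\psi\mid\psi\,\mathbf U\,\psi .$$

This is the logic of [1] with one extra atom $\mathrm{fol}_B$, for $B\subseteq Ag$. The temporal operators, including the derived $\mathbf G$, are as usual.

* $\exists^o x$ chooses an $o$-strategy. We write $o_x=o$.
* $(a,x)$ binds agent $a$ to $x$ and changes her observation to $o_x$.
* $(a,?)$ unbinds $a$ and leaves her observation unchanged.
* $\mathbf A$ ranges over the plays that extend the current history and from then on follow the strategies of the bound agents.
* $\mathrm{fol}_B$ says that the history so far is consistent with the current strategies of the bound agents in $B$.

To define $K_a\varphi$ at $h$, suppose that $a$ has been bound to variables with observations $o^1,\dots,o^m$ at times $t_1\le\dots\le t_m\le |h|$. Put $o^0=o_a$, $t_0=0$ and $t_{m+1}=|h|$. Then $K_a\varphi$ holds if $\varphi$ holds, with the same strategies and binding times, at every history $h'$ of length $|h|$ such that

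$$h_i\sim_{o^j}h'_i\qquad\text{whenever }0\le j\le m\text{ and }t_j\le i\le t_{j+1}.\tag{1}$$

Thus $K_a(\mathrm{fol}_B\to\varphi)$ expresses the knowledge of an agent who knows the strategies of $B$. The displayed binding clause in [1] omits the change of observation. We follow its text and its translation, which include it.

We write $G\models\Phi$ if the sentence $\Phi$ holds at $v_0$ with no agent bound. Each variable is quantified only once, and "subformula" always means an occurrence in $\Phi$.

### 2.2 Width

An *operator* is a subformula $\exists^o x\,\varphi$ or $K_a\varphi$. We identify a variable with the operator that quantifies it. The *type* of $\exists^o x\,\varphi$ is $o$. The type of $K_a\varphi$ is $(a;o^1,\dots,o^m)$, which lists the observations of the bindings of $a$ above it.

For a knowledge type $\tau$, let $E_\tau$ relate the equal-length histories that satisfy (1) for some times $t_1\le\dots\le t_m\le|h|$. For $\tau=o$, take $m=0$ and $o^0=o$, so that $E_o={\approx_o}$. Let

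$$R_\tau=\{(h_{\le i},h'_{\le i}) : h\,E_\tau\,h',\ i\le |h|\}.$$

If all the observations $o^0,\dots,o^m$ equal $o$, then $R_\tau$ is simply $\approx_o$. For an operator $\theta$ of type $\tau$, write $R_\theta=R_\tau$.

The syntax determines which variable, if any, each agent is bound to at each subformula. A subformula $\varphi$ *uses* $x$ if $x$ is quantified strictly above $\varphi$, and $\varphi$ contains

* an $\mathbf A$ at which some agent is bound to $x$, or
* a $\mathrm{fol}_B$ at which some agent of $B$ is bound to $x$.

Let $U(\varphi)$ be the set of variables that $\varphi$ uses. No other strategy affects its truth. For an operator $\theta$, write $x\to\theta$ if $x\in U(\theta)$. This relation is acyclic.

**Definition.** Let $C_x$ be the equivalence on histories generated by $\approx_{o_x}$ and all $R_\theta$ with $x\to^+\theta$. The *width* of $(G,\Phi)$ is the least $k\ge1$ such that, for every $x$, each $C_x$-class contains at most $k$ classes of $\approx_{o_x}$. The width is infinite if there is no such $k$.

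So $C_x$ is the common-knowledge relation of $x$ and of everything that depends on $x$.

### 2.3 Results

**Theorem 1.**

(a) Given $G$, $\Phi$ and $k$, it is decidable whether the width is at most $k$.

(b) There is an algorithm that decides $G\models\Phi$ on all instances of finite width.

(c) If such a $\Phi$ is true and begins with $\exists x_1\dots\exists x_n$, finite-state witnesses for $x_1,\dots,x_n$ can be computed.

In a hierarchical instance of [1], knowledge operators use no variables, and $x\to y$ implies ${\sim_{o_y}}\subseteq{\sim_{o_x}}$. Hence $C_x={\approx_{o_x}}$ and the width is 1.

**Corollary 2.** The width is finite, and so model checking is decidable, in both of the following cases.

(i) *Eventual hierarchy.* Whenever $x\to\theta$, any two plays whose equal-length prefixes are all $R_\theta$-related are $\sim_{o_x}$-equivalent at every time. This condition can be checked in polynomial time.

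(ii) *Boundedly many private steps.* There is a map $\mathrm{pub}:V\to Act^{Ag}\cup\{\bot\}$, constant on the classes of every $\sim_o$, with $\mathrm{pub}(\delta(v,\alpha))\in\{\alpha,\bot\}$ for all $v,\alpha$. Moreover, for some $r$, every play has at most $r$ steps that enter $\mathrm{pub}^{-1}(\bot)$.

**Examples.** Suppose ${\sim_{o_1}}\supseteq\dots\supseteq{\sim_{o_n}}$ and agent $a_i$ always has observation $o_i$. Case (i) allows synthesis specifications containing $K_{a_i}(\mathrm{fol}_{\{a_1,\dots,a_i\}}\to p)$, in which an agent knows her own strategy and those of the less informed agents. When $o_a=o$, it also allows $\exists^o x\,(a,x)K_a\mathbf{AX}p$, the example of a non-free formula in [1].

Next, let the environment choose fresh bits $b_1,b_2,b_3$ in each round. For $i=1,2$, observation $o_i$ shows the current $b_i$ and the previous values of $b_1$ and $b_2$. Everything else, including $b_3$ and the other agents' actions, stays hidden. The two information sets are incomparable at every positive time, and no step is public. Yet *every* sentence over these two observations has width at most 2.

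To state the dichotomy, define a *pattern* to be a finite set $P$ of pairs $(o,\tau)$, with $o$ an observation and $\tau$ a type, such that

* $(o,o)\in P$ for all $o$, and
* $(o,o'),(o',\tau)\in P$ implies $(o,\tau)\in P$.

Let $\mathrm{ESL}[P]$ be the set of sentences in which $x\to\theta$ implies $(o_x,\operatorname{type}\theta)\in P$. Let $C^P_o$ be the equivalence generated by the $R_\tau$ with $(o,\tau)\in P$. Call $P$ *bounded in $G$* if, for each $o$, the number of $\approx_o$-classes in a $C^P_o$-class is bounded.

A lower bound needs formulas to be able to see something of the game. Call $G$ *readable* if

* every position has a proposition true only there, and
* there are an agent $d$, a set $\emptyset\ne Act_1\subsetneq Act$ and a set $V_1\subseteq V$ such that $\delta(v,\alpha)\in V_1\iff\alpha_d\in Act_1$.

Every game $G$ has a readable extension $G^+$. Duplicate an action if there is only one. Add an agent $d$ who controls one extra bit of the position, hidden from all observations, and add propositions naming the positions. The relations $\approx_o$ and $R_\tau$ of $G$ lift to their preimages under erasing this bit, so boundedness is unaffected.

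**Theorem 3 (dichotomy).** Let $G$ be a readable game and $P$ a pattern. The set $\{\Phi\in\mathrm{ESL}[P]:G\models\Phi\}$ is decidable if and only if $P$ is bounded in $G$. In the unbounded case, it is undecidable already for sentences without $\mathrm{fol}$ and with one alternation of strategy quantifiers.

**Theorem 4.** Boundedness of a pattern in a readable game is $\Sigma^0_1$-complete. So is finiteness of the width of an instance.

### 2.4 Standard tools

A relation on words is *regular* if a finite automaton recognises it by reading its arguments synchronously. A function with finite range is regular if its fibres are. We use two standard facts (see [18]).

* Regular relations are effectively closed under first-order definitions.
* On labelled full trees of finite arity, monadic second-order logic (MSO), nondeterministic parity automata and alternating parity automata are effectively equivalent. Satisfiability is decidable, and a satisfiable sentence has a computable regular model.

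Each $E_\tau$ is recognised by an automaton $\mathcal N_\tau$ with states $(v,v',j)\in V^2\times\{0,\dots,m\}$. Here $j$ counts the observation changes so far. After reading $(v_0,v_0)$, the automaton may be in any state $(v_0,v_0,j)$. On reading $(w,w')$, it may move from $(v,v',j)$ to $(w,w',j')$ if $w,w'$ are successors of $v,v'$, if $j\le j'$, and if $w\sim_{o^l}w'$ for all $j\le l\le j'$. It accepts when $j=m$.

Trimming $\mathcal N_\tau$ and making all remaining states accepting gives an automaton for $R_\tau$. So $R_\tau$ is regular. It is also reflexive, symmetric and closed under taking equal-length prefixes.

## 3. Proof of Theorem 1

The observations in $\Phi$ need not be ordered, but the relations $C_x$ always are. By definition,

$$x\to^*y\ \Rightarrow\ C_y\subseteq C_x,\qquad\qquad x\to^+\theta\ \Rightarrow\ R_\theta\subseteq C_x.\tag{2}$$

We code each strategy $x$ as a labelling of the tree of $C_x$-classes. Finite width makes the alphabet finite.

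### 3.1 Coding strategies

**Lemma 5.** It is decidable whether the width is at most $k$. If it is, each $C_x$ is effectively regular.

*Proof.* Write $\approx$ for $\approx_{o_x}$ and put

$$Q={\approx}\circ\Big({\approx}\cup\bigcup_{x\to^+\theta}R_\theta\Big)\circ{\approx}.$$

This regular relation defines an undirected graph, with loops, on the $\approx$-classes. Its components correspond to the $C_x$-classes.

In a component with more than $k$ vertices, every ball of radius $k$ has more than $k$ vertices. So all components have at most $k$ vertices exactly when no history is $Q^k$-related to $k+1$ pairwise $\approx$-inequivalent histories. This is a first-order statement about regular relations, hence decidable. When it holds, $C_x=Q^k$. ∎

This proves part (a). For an instance of finite width, try $k=1,2,\dots$ until the test succeeds. Fix that $k$ and let $\Gamma=\{1,\dots,k|V|\}$.

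**Lemma 6.** One can compute regular functions $c_x$ and $i_x$ on histories, with values in $\Gamma$ and $\{1,\dots,k\}$ respectively, such that:

(a) $h\,C_x\,h'$ iff $|h|=|h'|$ and $c_x(h_{\le j})=c_x(h'_{\le j})$ for all $1\le j\le|h|$;

(b) $h\approx_{o_x}h'$ iff $h\,C_x\,h'$ and $i_x(h)=i_x(h')$.

*Proof.* Like its generators, $C_x$ preserves length and is closed under prefixes. Its classes therefore form a tree. Each $C_x$-class contains at most $k$ classes of $\approx_{o_x}$, and each of these has at most $|V|$ successor classes. So each node of the tree has at most $k|V|$ children.

Order classes by their lexicographically least members. Let $c_x(h)$ be the rank of the $C_x$-class of $h$ among the children of its parent, with $c_x(v_0)=1$. Let $i_x(h)$ be the rank of the $\approx_{o_x}$-class of $h$ within its $C_x$-class.

Then (b) is immediate, and (a) follows by induction on length. Each fibre of $c_x$ and $i_x$ is first-order definable from $C_x$, $\approx_{o_x}$, the parent relation and the lexicographic order. So both functions are regular. ∎

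For a set $S$ of variables, let $T_S=(\Gamma^S)^*$ be the full tree with directions $\Gamma^S$. In particular, $T_\emptyset$ is a single infinite path. Let $f_S(h)\in T_S$ be the word of length $|h|$ whose $j$-th letter is $(c_x(h_{\le j}))_{x\in S}$. For $S\subseteq S'$, letterwise projection maps $T_{S'}$ onto $T_S$ and sends $f_{S'}(h)$ to $f_S(h)$.

Put $D(x)=\{y:y\to^*x\}$, which contains $x$. By (2) and Lemma 6(a), $f_{D(x)}(h)=f_{D(x)}(h')$ iff $h\,C_x\,h'$. By Lemma 6(b), the $o_x$-strategies are therefore exactly the maps

$$\sigma_\lambda(h)=\lambda\big(f_{D(x)}(h)\big)_{i_x(h)},\qquad\text{where }\lambda:T_{D(x)}\to Act^k\text{ is arbitrary.}\tag{3}$$

### 3.2 Changing the tree

Let $\varphi$ be a history subformula with $m$ bindings above it, counting those of all agents. A *configuration* for $\varphi$ is a tuple $c=(h,t_1,\dots,t_m)$ with $t_1\le\dots\le t_m\le|h|$. It gives the current history and the binding times. Put

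$$S(\varphi)=\bigcup_{x\in U(\varphi)}D(x).$$

Take $S\supseteq S(\varphi)$, strategy codes $\bar\lambda=(\lambda_x)_{x\in U(\varphi)}$ and a configuration $c$. Define a labelling $M_S(\bar\lambda,c)$ of $T_S$ as follows.

* Each node carries, for each $x\in U(\varphi)$, the value of $\lambda_x$ at the node's projection to $T_{D(x)}$.
* For $0\le j\le|h|$, the node $f_S(h_{\le j})$ also carries the *mark* $(h_j,\{i:t_i=j\})$. All other nodes are unmarked.

A property of pairs $(\bar\lambda,c)$ is *$S$-definable* if some MSO sentence holds in $M_S(\bar\lambda,c)$ exactly when the property holds.

**Lemma 7.** Let $S(\varphi)\subseteq S\subseteq S'$. A property is $S$-definable iff it is $S'$-definable, and both translations are effective.

*Proof.* Write $\Gamma^{S'}=\Gamma^S\times\Delta$, and let $\pi:T_{S'}\to T_S$ be the projection.

*From $S$ to $S'$.* Fix $\eta_0\in\Delta$. Select a subtree of $M_{S'}$, starting at the root. At a selected node $u$, for each $\gamma\in\Gamma^S$, select the marked child of the form $u(\gamma,\eta)$ if there is one, and $u(\gamma,\eta_0)$ otherwise.

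This subtree is MSO-definable and contains the marked path. The map $\pi$ is a label-preserving isomorphism from it onto $M_S$. So we can relativise the given sentence to it.

*From $S'$ to $S$.* Let $\mathcal A$ be a nondeterministic parity automaton for the given sentence. Let $\mathcal D$ be a deterministic word automaton computing $(c_x)_{x\in S'\setminus S}$.

A node $u$ of $M_{S'}$ has the same strategy labels as $\pi(u)$. A non-root node $u$ is marked exactly when

* its parent is marked,
* $\pi(u)$ is marked, and
* the last $\Delta$-letter of $u$ is the output of $\mathcal D$ on the positions marked along the path to $\pi(u)$.

A marked node $u$ has the same mark as $\pi(u)$.

Build an alternating automaton $\mathcal B$ on $M_S$ that keeps, for each $u\in T_{S'}$, one copy at $\pi(u)$. This copy stores the state of $\mathcal A$ at $u$, the last $\Delta$-letter of $u$, whether the parent of $u$ is marked, and, if so, the state of $\mathcal D$ at the parent.

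From these finite data and the label of $\pi(u)$, the copy computes the label of $u$. It chooses a transition of $\mathcal A$ on that label. For each $(\gamma,\eta)$, it then sends the copy for $u(\gamma,\eta)$ in direction $\gamma$. Priorities are those of $\mathcal A$.

Run trees of $\mathcal B$ on $M_S$ correspond to runs of $\mathcal A$ on $M_{S'}$, with the same priorities along branches. So an MSO sentence equivalent to $\mathcal B$ defines the property over $S$. ∎

### 3.3 The induction

**Lemma 8.** The truth of each history subformula $\varphi$ is effectively $S(\varphi)$-definable.

*Proof.* Put $S=S(\varphi)$. A *marking* is a finite or infinite path from the root of $T_S$ whose nodes are labelled by positions. It is *valid* if its labels spell a history or play $g$ and its node at depth $j$ is $f_S(g_{\le j})$ for each $j$. Every history or play has exactly one valid marking.

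MSO can quantify over markings. It can express validity because the $c_x$ are regular. For $x\in U(\varphi)$, the actions $\sigma_{\lambda_x}(g_{\le j})$ are MSO-definable along a valid marking, by (3) and the regularity of $i_x$.

We argue by induction on $\varphi$. Except in the quantifier case, each maximal proper history subformula $\varphi'$ satisfies $U(\varphi')\subseteq U(\varphi)$. So $\varphi'$ is $S$-definable by induction and Lemma 7. By substitution, its defining sentence can be applied to any valid finite marking with binding times.

*Atoms and Boolean connectives.* Both $p$ and $\mathrm{fol}_B$ are MSO conditions on the marked path. Boolean connectives are immediate.

*Bindings.* For $(a,x)\varphi'$, apply the sentence for $\varphi'$ with a new binding time at the last marked node. For $(a,?)\varphi'$, apply it unchanged.

*The case $\mathbf A\psi$.* Quantify universally over the valid infinite markings that extend the current one and follow the bound agents' strategies from time $|h|$ on. Translate the temporal operators of $\psi$ into quantification along this path. Evaluate each maximal history subformula on the relevant finite prefix of the marking, with the same binding times.

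*The case $\varphi=K_a\varphi'$.* Every $y\in S$ satisfies $y\to^+\varphi$. If $h'$ satisfies (1), then $h\,R_\varphi\,h'$, so $h\,C_y\,h'$ for all $y\in S$ by (2). Hence $f_S(h')=f_S(h)$.

All the histories that the agent considers possible are therefore markings of *the same path*. Condition (1) compares two labellings of that path node by node, using the marked binding times, so it is MSO-expressible. Quantify universally over the valid markings of this path that satisfy (1), and apply the sentence for $\varphi'$.

*The case $\varphi=\exists^o x\,\varphi'$.* Here $y\to x$ iff $y\in U(\varphi)$, so $D(x)=S\cup\{x\}$. Also $U(\varphi')\subseteq U(\varphi)\cup\{x\}$, so $S(\varphi')\subseteq D(x)$. By induction and Lemma 7, $\varphi'$ is $D(x)$-definable.

On $T_{D(x)}$, the code $\lambda_x$ is an arbitrary labelling. By (3), quantifying over it existentially shows that $\varphi$ is $D(x)$-definable. By Lemma 7, $\varphi$ is $S$-definable. ∎

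For the sentence $\Phi$ we have $S(\Phi)=\emptyset$. So $G\models\Phi$ is an MSO property of one fixed, ultimately constant infinite word, and is decidable. This proves part (b).

For part (c), choose $\lambda_{x_1},\dots,\lambda_{x_n}$ in order. Suppose that the earlier codes are regular and make the subformula $\exists x_j\,\varphi_j$ true at $v_0$. The body $\varphi_j$ is $D(x_j)$-definable. The earlier codes that it uses lift to regular, hence MSO-definable, labellings of $T_{D(x_j)}$. The suitable codes $\lambda_{x_j}$ thus form a nonempty MSO-definable set, and we can compute a regular member. By (3), it gives a finite-state strategy. ∎

## 4. Proof of Corollary 2

(i) Consider an edge $x\to\theta$ and the trimmed automaton for $R_\theta$. It has at most $N=|V|^2(|\Phi|+1)$ states. Call a state $(v,v',j)$ *bad* if $v\not\sim_{o_x}v'$.

By König's lemma, the condition fails for this edge iff some infinite run visits a bad state. This happens iff some bad state can reach a cycle, which can be tested in polynomial time.

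If the condition holds, a run makes fewer than $N$ steps after a bad state. Hence

$$h\,R_\theta\,h'\quad\Longrightarrow\quad h_i\sim_{o_x}h'_i\ \text{ for all } i\le|h|-N.$$

These delays add along a dependency path. Let $L=N|\Phi|$. Every generator of $C_x$, and so $C_x$ itself, is contained in the equivalence

$$|h|=|h'|\ \text{ and }\ h_i\sim_{o_x}h'_i\text{ for all }i\le|h|-L.$$

Each class of this equivalence contains at most $|V|^L$ classes of $\approx_{o_x}$.

(ii) Every $R_\tau$, and hence every $C_x$, preserves the sequence of pub-values. A history is determined by this sequence and the targets of its at most $r$ private steps. So each $C_x$-class contains at most $|V|^r$ histories. ∎

## 5. Proof of Theorem 3

Suppose $P$ is bounded and $\Phi\in\mathrm{ESL}[P]$. The closure properties of $P$ give $C_x\subseteq C^P_{o_x}$ for all $x$. So the width is finite, and Theorem 1 applies.

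Now suppose that boundedness fails at the observation $o$. Let $\Omega=V/{\sim_o}$. Identify the $\approx_o$-class of a history $h$ with its *trace* $[h_1]\dots[h_{|h|}]\in\Omega^*$. The traces form a regular, prefix-closed tree $T\subseteq\Omega^*$. We identify each subset of $T$ with the corresponding set of histories.

The relation $C^P_o$ induces an equivalence $\equiv$ on $T$ with three properties:

* equivalent nodes have the same depth;
* the parents of equivalent nodes are equivalent;
* there are arbitrarily large classes.

Call $W\subseteq T$ *saturated* if it is a union of $\equiv$-classes. We show that $\mathrm{ESL}[P]$ can quantify over saturated sets, and then use them to check tilings.

### 5.1 Expressing MSO on $T$

Let $q$ be the disjunction of the propositions naming the positions of $V_1$, and put

$$\mathrm{val}_x=(d,x)\,\mathbf{AX}\,q.$$

This holds at $h$ iff strategy $x$ chooses an action of $Act_1$ at $h$. Let $[x]$ be the set of such histories. As $x$ ranges over $o'$-strategies, $[x]$ ranges over all unions of $\approx_{o'}$-classes. In particular, $o$-strategies represent exactly the subsets of $T$.

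The formulas $\widehat\mu$ and $\mathrm{Cl}_\tau$ built below are evaluated at $v_0$ with no agent bound.

**Lemma 9.** Let $\mu(\bar X)$ be an MSO formula over $T$ with its $\Omega$-successor relations. One can compute an equivalent ESL formula $\widehat\mu(\bar x)=\exists^o\bar y\,\mathbf A\psi$, where $\bar X=[\bar x]$ and $\psi$ is an LTL formula over propositions and val-formulas.

*Proof.* Label the nodes of $\Omega^*\setminus T$ by $\bot$. Take a nondeterministic parity automaton for $\mu$ relativised to the other nodes. Compute the set $Q_\bot$ of states from which it accepts the all-$\bot$ tree. Also take a deterministic word automaton for $T$.

Then $\mu(\bar X)$ holds iff each node of $T$ can be labelled by a transition of the tree automaton and a state of the word automaton so that:

1. the root carries the initial states;
2. each transition reads the $\bar X$-label of its node;
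3. each child in $T$ carries the states prescribed by its parent's label and its direction;
4. each direction that leaves $T$, according to the word automaton, is sent to a state in $Q_\bot$;
5. every infinite branch of $T$ satisfies the parity condition.

Code this labelling in binary by $o$-strategies $\bar y$. Every node and edge of $T$ lies on the trace of a play. By König's lemma, every infinite branch of $T$ is the trace of a play. Directions can be read from the propositions naming positions. So conditions 1–5 amount to one LTL condition on all plays. ∎

### 5.2 Expressing saturation

For $(o,\tau)\in P$ and an $o$-variable $w$, we write a formula $\mathrm{Cl}_\tau(w)$ saying that $[w]$ is closed under $E_\tau$.

For $\tau=o'$, take a fresh variable $y$ and put

$$\mathrm{Cl}_{\tau}(w)=\exists^{o'}y\ \mathbf{AG}(\mathrm{val}_w\leftrightarrow\mathrm{val}_y).$$

For $\tau=(a;o^1,\dots,o^m)$, put

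$$\mathrm{Cl}_\tau(w)=\mathbf{AG}\,(a,z_{o^1})(a,?)\cdots\mathbf{AG}\,(a,z_{o^m})(a,?)\ \mathbf{AG}(\mathrm{val}_w\to K_a\mathrm{val}_w).$$

Here each $z_{o'}$ is a dummy $o'$-variable, quantified at the very front of the final sentence. It only changes the agent's observation, and no subformula uses it. The nested $\mathbf{AG}$ operators range over all histories and all choices of binding times, as $E_\tau$ requires.

In both cases, the only dependency into an operator of $\mathrm{Cl}_\tau(w)$ comes from $w$, and that operator has type $\tau$.

For $W\subseteq T$, let $W^{(j)}$ be the set of nodes exactly $j$ levels below a node of $W$. Let $J$ bound the number of states of every $\mathcal N_\tau$ with $(o,\tau)\in P$.

**Lemma 10.** $W$ is saturated iff $W^{(j)}$ is closed under $E_\tau$ for all $0\le j\le J$ and all $(o,\tau)\in P$.

*Proof.* Saturation means closure under all these $R_\tau$.

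Suppose $W$ is saturated, $g\in W^{(j)}$ and $g\,E_\tau\,g'$. Deleting the last $j$ steps of $g$ and $g'$ gives $R_\tau$-related histories, the first of which is in $W$. So the second is in $W$, and $g'\in W^{(j)}$.

Conversely, suppose the closure conditions hold, $h\in W$ and $h\,R_\tau\,h'$. Some run of $\mathcal N_\tau$ on $(h,h')$ can be continued to acceptance, and a shortest continuation has $j\le J$ steps. This gives extensions $g\,E_\tau\,g'$ of $h$ and $h'$ by $j$ steps. Since $g\in W^{(j)}$, also $g'\in W^{(j)}$, so $h'\in W$. ∎

Let $\chi(\bar X,W)$ be any MSO formula over $T$. Let $\mu(\bar X,W_0,\dots,W_J)$ say that $W_j=W_0^{(j)}$ for all $j$ and that $\chi(\bar X,W_0)$ fails. Define

$$\Phi_\chi=\exists\bar z\ \exists^o\bar x\ \neg\,\exists^o w_0\cdots\exists^o w_J\Big(\widehat\mu(\bar x,\bar w)\wedge\bigwedge_{(o,\tau)\in P}\ \bigwedge_{j\le J}\mathrm{Cl}_\tau(w_j)\Big).$$

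This sentence is in $\mathrm{ESL}[P]$, contains no $\mathrm{fol}$, and has one alternation of strategy quantifiers. By Lemmas 9 and 10,

$$G\models\Phi_\chi\iff\text{there is }\bar X\text{ such that }\chi(\bar X,W)\text{ holds for all saturated }W.\tag{4}$$

### 5.3 Encoding tilings

A *tiling system* has finitely many tiles, horizontal and vertical compatibility relations, and a set of allowed tiles for each of the four borders. It is undecidable whether a given system tiles some nonempty finite rectangle: the rows can be forced to spell a halting computation of a Turing machine.

Given a system, take one set variable $X_e$ for each tile $e$. Let $\chi(\bar X,W)$ be the conjunction of the following MSO conditions.

1. The $X_e$ are disjoint, and their union $Z$ is finite and nonempty. Each connected component of $Z$ in $T$ is a descending path, called a *column*. Columns are ordered by the lexicographic order of their top nodes.
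2. Each column satisfies the vertical, top and bottom constraints. The first and last columns satisfy the left and right constraints respectively.
3. $W$ contains all column tops or none, and all column bottoms or none.
4. If $u\in W$ lies in a column other than the last, then the next column contains a node of $W$ whose tile may stand to the right of the tile of $u$.

We claim that the right side of (4) holds iff the system tiles a rectangle.

Suppose $\bar X$ satisfies $\chi$ for every saturated $W$. Every level of $T$ is saturated. Applied to levels, condition 3 shows that all columns span the same depths, and condition 4 gives the horizontal constraints. With condition 2, the columns form a tiled rectangle.

Conversely, take a tiling with $r$ rows and $s$ columns. Put $b=|\Omega|$, and choose an $\equiv$-class with more than $sb^r$ nodes. Its depth exceeds $r$, because level $n$ has at most $b^n$ nodes. A node has at most $b^{r-1}$ descendants $r-1$ levels below it. So the class contains $s$ nodes whose ancestors $r-1$ levels up are distinct.

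The paths from these ancestors to the chosen nodes are $s$ disjoint columns of $r$ nodes each. They span the same depths, so they are the components of their union. Their nodes at any one depth are equivalent, because parents of equivalent nodes are equivalent.

Write the tiling on these columns in lexicographic order. Conditions 1 and 2 hold. A saturated set contains each row entirely or not at all, so conditions 3 and 4 hold as well.

Thus (4) reduces the tiling problem to the $\mathrm{ESL}[P]$-theory of the fixed game $G$. ∎

## 6. Proof of Theorem 4

The test of Lemma 5 applies equally to $C^P_o$. Searching for $k$ shows that both properties are in $\Sigma^0_1$.

For hardness we use Gillibert's theorem [17]. From a Turing machine and an input, one can compute an invertible Mealy machine whose length-preserving permutation $g$ of $\Sigma^*$ has finite order iff the Turing machine halts on that input.

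Build a game with one agent $e$ and two observations $o,o'$. The agent first chooses a bit $c$, hidden from both observations. She then chooses one letter of $\Sigma$ in each round. Observation $o$ shows this letter. Observation $o'$ shows the letter if $c=0$, and the Mealy machine's output if $c=1$. Positions store $c$, the Mealy state and the two displayed letters.

Histories of length $n+1$ are pairs $(c,u)$ with $u\in\Sigma^n$. The classes of $\approx_o$ and $\approx_{o'}$ are, respectively,

$$\{(0,u),(1,u)\}\qquad\text{and}\qquad\{(1,u),(0,g(u))\}.$$

Take $P=\{(o,o),(o',o'),(o,o')\}$. Then $C^P_{o'}={\approx_{o'}}$, and the $\approx_o$-classes within one $C^P_o$-class form one orbit of $g$.

The orbits have bounded size iff $g$ has finite order, since a bound $k$ gives $g^{k!}=\mathrm{id}$. So $P$ is bounded iff the machine halts. Passing to $G^+$ makes the game readable.

Finally, in the sentence $\exists^o x\,\exists^{o'}y\,(e,x)\mathbf{AX}p$ we have $C_x=C^P_o$ and $C_y={\approx_{o'}}$. Its width is therefore finite iff the machine halts. ∎

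## 7. Scope

The algorithm of Theorem 1 is non-elementary. This is unavoidable already for hierarchical instances [2].

Theorem 3 classifies fragments defined by dependencies between types, with no restriction on the polarity of quantifiers. Its one alternation cannot be removed in general. In a readable game with one blind and one perfect observation, the pattern allowing all dependencies between the two is unbounded. Yet knowledge-free prenex existential sentences become hierarchical once their quantifiers are reordered. Results specific to existential synthesis, such as those of [10, 11], are therefore complementary to ours and are not subsumed.
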